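\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\vv}{\mathrm{virt}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}

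\title[Universality of the main component]{A universality theorem for the main component of the space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every family of smooth curves of positive genus with a section is, over a dense open subset of its base, the entire space of maps from smooth curves to some smooth projective variety in some class, and that all of these maps can be made unobstructed. We also determine exactly which germs of families of smooth curves of positive genus occur in spaces of stable maps, and with which virtual dimensions. The only constraints are one inequality and one congruence, and in genus at least two every possibility occurs on a smooth Fano hypersurface. As a consequence, when the virtual class is split over irreducible components, a single summand can push forward to a positive multiple of any subvariety of the moduli space of smooth curves.
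\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth complex projective variety $X$, a genus $g\geq 1$ and a non-zero curve class $\beta$. The stack $\Mbar_g(X,\beta)$ of unpointed stable maps carries a virtual class \cite{BF} of dimension
\begin{equation}\label{eq:vdim}
\vdim=c_1(T_X)\cdot\beta+(\dim X-3)(1-g).
\end{equation}
Write $M_g(X,\beta)$ for the open substack of maps with smooth domain. We call its closure the \emph{main component}, although it need not be irreducible. A stable map is \emph{unobstructed} if its obstruction space vanishes. Near such a map the moduli space is smooth of dimension \eqref{eq:vdim}, and the virtual class is the fundamental class.

To extract curve counts from the virtual class, one splits it into classes supported on the components of the moduli space and studies the summands. Coates and Manolache \cite{CM} construct a splitting in genus one for arbitrary $X$, and on Calabi--Yau threefolds they compute the ghost summands. In this paper we ask what the main component and its summand can be, in any genus, when the target is arbitrary.

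The case that matters for enumerative geometry is that of a generically unobstructed component. Here one might expect strong restrictions. A family of curves $\cC\to B$ over a smooth base is, of course, a family of maps to its own total space. But these maps have obstruction space $H^1(\cO_C)\otimes T_bB$, and virtual dimension $(1-g)\dim B$. Maps of high degree to projective space are unobstructed, but their domains deform to a general curve. Our main result is that, for families with a section, there are birationally no restrictions.

\begin{theorem}\label{main}
Let $B$ be an irreducible variety and let $\pi\colon\cC\to B$ be a family of smooth curves of genus $g\geq1$ with a section. There exist a smooth projective rationally connected variety $X$, a class $\beta$, a dense open subset $U\subset B$ and an isomorphism
\[
U\simeq M_g(X,\beta)
\]
which identifies $\pi^{-1}(U)$ with the universal curve. Every point of $M_g(X,\beta)$ is unobstructed.
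\end{theorem}

Without a section there is an arithmetic obstruction. The next theorem shows that it is the only new one, and it allows arbitrary singularities. Let $\pi\colon\cC\to B$ be a family of smooth curves over a scheme of finite type, and let $b\in B$ be a closed point. Write
\[
\widehat{\cO}_{B,b}\simeq\C[[u_1,\dots,u_t]]/(h_1,\dots,h_r)
\]
with $t=\dim T_bB$ and $r$ minimal. The \emph{index} $I$ is the least positive degree on $\pi^{-1}(b)$ of a line bundle defined over a Zariski neighbourhood of $b$.

\begin{theorem}\label{germs}
Let $g\geq1$. For an integer $v$ the following are equivalent.
\begin{enumerate}
\item[(i)] There exist a smooth projective variety $X$ and a class $\beta$ with $\vdim=v$ such that a Zariski neighbourhood of $b$, together with its family of curves, is isomorphic to an open substack of $M_g(X,\beta)$.
\item[(ii)] We have $v\leq t-r$, and $\gcd(I,g-1)$ divides $v$.
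\end{enumerate}
If these hold and $g\geq2$, then $X$ can be taken to be a smooth Fano hypersurface in projective space. If $g=1$, it can be taken to be the blow-up of such a hypersurface along a linear subspace.
\end{theorem}

For example, the generic curve of genus $g\geq3$ has index $2g-2$ \cite{AC}. So $M_g\times\A^k$ is birational over $M_g$ to a generically unobstructed component of a space of stable maps if and only if $g-1$ divides $k$.

By a \emph{splitting} of the virtual class we mean any expression
\[
[\Mbar_g(X,\beta)]^{\vv}=\sum_Z\alpha_Z,\qquad \alpha_Z\in A_{\vdim}(Z),
\]
where $Z$ runs over the irreducible components. For $g\geq2$ let $\rho\colon\Mbar_g(X,\beta)\to\Mbar_g$ be the stabilisation morphism.

\begin{theorem}\label{cycles}
Let $g\geq2$ and let $V\subset\Mbar_g$ be an integral closed substack which meets $M_g$. There is an irreducible component $Z$ of some $\Mbar_g(X,\beta)$ such that, in every splitting, $\rho_*\alpha_Z$ is a positive multiple of $[V]$. One can arrange either of the following.
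\begin{enumerate}
\item[(a)] $Z$ is the whole main component.
\item[(b)] $X$ is a smooth Fano hypersurface.
\end{enumerate}
In particular, for every $g\geq12$ there are a smooth Fano hypersurface and a class $\beta$ such that $\rho_*[\Mbar_g(X,\beta)]^{\vv}$ is tautological in cohomology, but every splitting has at least two summands whose push-forwards are not.
\end{theorem}

Levine and Pandharipande \cite{LP} conjecture that the Gromov--Witten classes of every smooth projective variety are tautological in cohomology; see also \cite{FP}. We neither prove nor disprove this conjecture. Theorem~\ref{cycles} shows that it cannot be proved one irreducible component at a time. Our results have two further limitations. The dimension of $X$ is large and depends on the family, so they say nothing about threefolds. They also describe irreducible components rather than connected components. Some restriction of the second kind is unavoidable: Proposition~\ref{complete} shows that Theorem~\ref{main} is false if one demands $U=B$.

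\subsection*{Outline of the proof}
We embed the total space $\cC$ in a projective space $\pp^m$ with coordinates $x$, and add a large number of coordinates $y_1,\dots,y_a$. A hypersurface of degree $d$ which contains $\cC$ has equation
\[
F=F_0(x)+\sum_{i=1}^a y_iG_i(x)+(\text{terms of higher order in }y).
\]
On the space of curves in $\pp^{m+a}$, the form $F$ gives a section of a vector bundle which vanishes on $B$. We need this section to cut out $B$ with a prescribed number of equations, possibly the minimal one. This is a maximal rank problem on the single curve $C=\pi^{-1}(b)$. We solve it in \S\ref{sec:curve} by putting the relevant linear map in block triangular form. One block is evaluation at points of $C$. The other is built from line bundles of degree $g-1$ with no cohomology. The congruence in Theorem~\ref{germs} is the condition that $d$ and $a$ can be chosen so that the ranks match.

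The hypersurface contains many other curves, and for Theorem~\ref{main} we have to remove them. Blowing up a linear space through the section excludes multiple covers. A dimension count shows that the closure of the union of the remaining curves does not contain $\cC$. We then blow up a subvariety which meets all of these curves and misses a general fibre of $\pi$. This changes their homology classes, so that only fibres of $\pi$ remain.

\subsection*{Relation to other works}
Reduced invariants in genus one are due to Zinger \cite{Z}, and the main component for maps to projective space was desingularised by Vakil and Zinger \cite{VZ}. For genus two see \cite{HLN,BC}. Reduced invariants in all genera have been defined by Cobos Rabano, Mann, Manolache and Picciotto \cite{CMMP} and, symplectically, by Xu \cite{Xu}. The main summand in \cite{CM} is defined by base change from the main component for an ambient projective space. Its support is in general larger than the closure of $M_g(X,\beta)$, which is what we study here.

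The closest earlier result is Vakil's Murphy's law \cite{V}: every singularity of finite type over $\mathbb{Z}$ occurs, up to smooth factors, on a space of maps from smooth curves to projective space. There the target is as simple as possible, but the genus, the family of domains and the virtual dimension are not prescribed. We allow the target to vary. In return we prescribe all three, we need no smooth factors, and in Theorem~\ref{main} we control the whole of $M_g(X,\beta)$.

Controlling the deformations of a curve through the choice of a hypersurface containing it goes back to Clemens and Katz \cite{Cl,K}; see \cite{CR} for rational curves on complete intersections. The use of line bundles without cohomology to produce isomorphisms on sections is familiar from the theory of determinantal representations \cite{Be}. The first non-tautological algebraic cycles on moduli spaces of curves were found by Graber and Pandharipande \cite{GP}. We use the examples of van Zelm \cite{vZ}, together with the theorem of Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} on complete intersections.

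\section{Notation}

We work over $\C$, and Chow groups and cohomology have rational coefficients. A \emph{family of smooth curves} is a smooth projective morphism with connected one-dimensional fibres. The following symbols are used throughout.

\begin{table}[h!]
\centering
\begin{tabular}{ll}
\toprule
$\pi\colon\cC\to B$ & the given family, with fibre $C$ over $b$\\
$t$, $r$ & the embedding dimension and number of relations at $b$\\
$\cL$ & a line bundle on $\cC$ of fibre degree $e$\\
$\Sigma$ & a relative effective divisor on $\cC$ of degree $n\geq0$\\
$\ell$ & the integer $e-n+1-g$\\
$\Cbar$ & the scheme-theoretic closure of $\cC$ in $\pp^m$\\
$\Lambda$ & a linear subspace of $\pp^m$ with $\Lambda\cap\cC=\Sigma$\\
$\cI$ & the ideal sheaf of $\Cbar\cup\Lambda$ in $\pp^m$\\
$T$ & a space of curves with sections, of dimension $\tau$\\
$\cH$ & a space of maps to $\pp^{m+a}$, of dimension $\tau+a\ell$\\
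$\mathsf{V}_d$ & the forms of degree $d$ on $\pp^{m+a}$ vanishing on $\Cbar\cup\Lambda$\\
$X_F$, $\widetilde X_F$ & the hypersurface $F=0$ and its blow-up along $\Lambda$\\
\bottomrule\\
\end{tabular}
\caption{Notation}
\end{table}

\section{A maximal rank statement on a curve}\label{sec:curve}

In this section $C$ is a smooth projective curve of genus $g\geq1$ and $A$ is a line bundle on $C$ of degree at least $3g$. We set $\ell=\chi(A)=h^0(A)$.

\begin{lemma}\label{acyclic}
Let $a\geq3$ and let $P$ be a line bundle with $\chi(P)=a\ell$. There is a morphism $A^{\oplus a}\to P$ which induces an isomorphism on global sections.
\end{lemma}

\begin{proof}
The line bundles with $H^0=H^1=0$ form a dense open subset of $\Pic^{g-1}(C)$, the complement of the theta divisor. Two dense open subsets of $\Pic^{g-1}(C)$ meet, so every line bundle of degree $2g-2$ is a product of two such bundles. The degree of $A^{\otimes a}\otimes P^{-1}$ is $(a-1)(g-1)$. Since $a-1\geq2$, we can therefore write
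\[
A^{\otimes a}\otimes P^{-1}\simeq K_1\otimes\dots\otimes K_{a-1},
\]
where each $K_i$ has degree $g-1$ and no cohomology. Set $K=\bigoplus_i K_i$.

Each $A\otimes K_i^{-1}$ has degree at least $2g+1$, so $\mathcal{H}om(K,A^{\oplus a})$ is globally generated. The $a\times(a-1)$ matrices of rank less than $a-1$ have codimension two. Hence a general morphism $K\to A^{\oplus a}$ is injective on every fibre. Its cokernel is a line bundle, and by taking determinants we see that it is $P$. The long exact sequence in cohomology gives the result.
\end{proof}

\begin{proposition}\label{maxrank}
Let $\cN$ be a vector bundle on $C$, let $W\subset H^0(\cN)$ be a subspace of dimension $w$, and let $c\geq0$. For all sufficiently large $a$, and every line bundle $P$ with $\chi(P)=w+a\ell+c$, there is a morphism $\cN\oplus A^{\oplus a}\to P$ such that
\[
W\oplus H^0(A)^{\oplus a}\longrightarrow H^0(P)
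\]
is injective.
\end{proposition}

\begin{proof}
A non-zero section of $\cN$ vanishes at finitely many points. So we can choose, one at a time, distinct points $p_1,\dots,p_w$ and linear forms $\lambda_i$ on the fibres $\cN|_{p_i}$ which together give an isomorphism $W\to\C^w$. Add $c$ further points to obtain a reduced divisor $D$ of degree $w+c$.

For large $a$ we have $H^1(\cN^\vee\otimes P(-D))=0$. Thus there is a morphism $\phi_0\colon\cN\to P$ which restricts to $\lambda_i$ at $p_i$, for some choice of trivialisation of $P|_{p_i}$. Since $\chi(P(-D))=a\ell$, Lemma~\ref{acyclic} gives a morphism $\phi_1\colon A^{\oplus a}\to P(-D)\subset P$ which is injective on global sections. Suppose that $\phi_0(s)+\phi_1(y)=0$ with $s\in W$. Restricting to $D$ gives $s=0$, and then $y=0$.
\end{proof}

\section{Hypersurfaces containing a family of curves}\label{sec:hyp}

Let $\pi\colon\cC\to B$ be a family of smooth curves of genus $g\geq1$ over a scheme of finite type, let $b\in B$ be a closed point, and set $C=\pi^{-1}(b)$. Suppose that we are given a line bundle $\cL$ of fibre degree $e$ and a relative effective Cartier divisor $\Sigma$ of degree $n\geq0$, with
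\[e-n\geq3g.
\]
Set $\ell=e-n+1-g$. We replace $B$ by a connected affine neighbourhood of $b$ whenever convenient.

\subsection{An embedding}

\begin{construction}\label{embedding}
Choose a basis $s_0,\dots,s_k$ of $\pi_*\cL$ such that $s_n,\dots,s_k$ is a basis of $\pi_*\cL(-\Sigma)$. Choose a closed embedding $B\subset\A^j$ such that the closure of $B$ in $\pp^j$ contains no curve of degree at most $e$. This can be achieved by a Veronese re-embedding. We obtain
\[
\cC\subset\pp^k\times\A^j\subset\pp^k\times\pp^j\subset\pp^m,
\]
where the first inclusion is closed and the last is the Segre embedding. The restriction of $\cO(1)$ to $\cC$ is $\cL$. Let $\Cbar$ be the scheme-theoretic closure of $\cC$. Then $\cC$ is the open part of $\Cbar$ which lies over $\A^j$.

The coordinates on $\pp^m$ are $x_{\mu\nu}$, with $0\leq\mu\leq k$ and $0\leq\nu\leq j$. Call $x_{\mu\nu}$ \emph{special} if $\mu\geq n$. Let $\kappa$ be the number of special coordinates, and let $\Lambda$ be the linear space on which they vanish. As $\cL(-\Sigma)$ is generated by $s_n,\dots,s_k$, we have $\Lambda\cap\cC=\Sigma$ as schemes. If $n=0$ then $\Lambda$ is empty. Finally, set $\cI=\cI_{\Cbar}\cap\cI_\Lambda$.
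\end{construction}

Let $T$ be the stack of tuples $(C',z,L,x)$, where
\begin{itemize}
\item $C'$ is a smooth curve of genus $g$ and $z$ is an effective divisor of degree $n$;
\item $L$ is a line bundle on $C'$ of degree $e$;
\item $x\in H^0(L)^{\oplus(m+1)}$ is non-zero, and its special entries lie in $H^0(L(-z))$.
\end{itemize}
The stack of triples $(C',z,L)$ is smooth of dimension $4g-4+n$, and $H^1(L)=H^1(L(-z))=0$. So $T$ is open in a vector bundle over this stack. It is smooth of dimension
\begin{equation}\label{eq:tau}
\tau=4g-4+n+(m+1)(e+1-g)-n\kappa.
\end{equation}

Our family defines a morphism $B\to T$. Its image lies in the open locus where $x$ defines a closed embedding, and this locus is a scheme. We claim that $B\to T$ is an immersion. The Hilbert scheme of smooth connected projective curves in $\pp^k\times\A^j$ maps to $\A^j$, because functions on a family of such curves come from the base. Since $B\to\A^j$ is an immersion, so is the map from $B$ to this Hilbert scheme, and hence so is the map to the Hilbert scheme of $\pp^m$. The last map factors through the above open locus in $T$, which proves the claim.

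Let $\fm\subset\cO_{T,b}$ be the maximal ideal, let $J\subset\cO_{T,b}$ be the ideal of $B$, and set
\[
W=(J/\fm J)^\vee.
\]
The dimension of $W$ is the minimal number of generators of $J$, that is
\begin{equation}\label{eq:w}
w=\tau-t+r.
\end{equation}

\subsection{The equations of the base}
Let $u\colon\cU\to\pp^m$ be the universal curve over $\Spec\cO_{T,b}$. We write $z$ both for the universal divisor on $\cU$ and for its restriction to $C$, and we write $L=\cL|_C$. The ideal $\cI\cdot\cO_\cU$ is contained in $J\cO_\cU$ and in $\cO_\cU(-z)$. Since $z$ is flat over the base, the intersection of these two ideals is $J\cO_\cU(-z)$. Reducing modulo $\fm$ gives a morphism of sheaves on $\pp^m$
\[
\cI\longrightarrow (J/\fm J)\otimes\cO_C(-z).
\]
The sheaf $\cN=\mathcal{H}om(\cI,\cO_C(-z))$ is a torsion-free $\cO_C$-module, so it is a vector bundle on $C$. The morphism above is the same as a linear map $W\to H^0(\cN)$.

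\begin{lemma}\label{injective}
The map $W\to H^0(\cN)$ is injective.
\end{lemma}

\begin{proof}
A non-zero $\lambda\in W$ determines an ideal $J'\subset J$ of colength one. Set $B'=\Spec\cO_{T,b}/J'$ and let $\cU'$ be the restriction of $\cU$ to $B'$. Suppose that $\lambda$ maps to zero. Then $\cU'\to\pp^m$ factors through $\Cbar\cup\Lambda$.

Set-theoretically, $\cU'$ maps into $\cC$ and $\cU'\setminus z$ maps into the complement of $\Lambda$. The open set $\cU'\setminus z$ is schematically dense. It follows that $\cU'\to\pp^m$ factors through $\Cbar$, and hence through its open subscheme $\cC$. As $B$ is affine, the composition $\cU'\to\cC\to B$ descends to a morphism $h\colon B'\to B$. So we have an inclusion $\cU'\subset h^*\cC$ of closed subschemes of $\pp^m\times B'$. Both are flat over $B'$ with the same Hilbert polynomial, so they are equal. In the same way the divisor $z$, which is contained in $u^{-1}(\Lambda)=h^*\Sigma$, is equal to it. Therefore $B'\to T$ factors through $B$. This contradicts $J'\neq J$.
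\end{proof}

Now embed $\pp^m$ in $\pp^{m+a}$ as the subspace $y_1=\dots=y_a=0$. Let $\cH$ be the stack of tuples $(C',z,L,x,y)$ such that $(C',z,L,x)\in T$, $y\in H^0(L(-z))^{\oplus a}$, and $(x,y)$ has no base points. It is open in a vector bundle of rank $a\ell$ over $T$, and each of its points defines a map $C'\to\pp^{m+a}$ of degree $e$. We regard $B$ as a locally closed substack of $\cH$ by setting $y=0$.

Let $\mathsf{V}_d$ be the space of forms of degree $d$ on $\pp^{m+a}$ which vanish on the scheme $\Cbar\cup\Lambda$. Its elements are the forms
\begin{equation}\label{eq:F}
F=F_0(x)+\sum_{i=1}^ay_iG_i(x)+F_2,
\end{equation}
where $F_0\in H^0(\cI(d))$, the $G_i$ are arbitrary of degree $d-1$, and $F_2\in(y_1,\dots,y_a)^2$. Evaluating $F$ on $(x,y)$ gives a section $s_F$ of the vector bundle on $\cH$ with fibre $H^0(L^d(-z))$. This bundle has rank $de-n+1-g$.

Let $X_F$ be the hypersurface $F=0$. Let $p\colon\widetilde X_F\to X_F$ be its blow-up along $\Lambda$, with exceptional divisor $E$; if $n=0$ then $\widetilde X_F=X_F$. Since $\Lambda\cap\cC=\Sigma$ is a Cartier divisor, the inclusion of $\cC$ lifts to $\widetilde X_F$. Let $\beta$ be the class of a fibre. It has degree $e$, and $E\cdot\beta=n$.

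\begin{proposition}\label{key}
Fix an integer $v\leq t-r$. Let $d$ and $a$ be integers with
\begin{equation}\label{eq:balance}
\tau+a\ell-(de-n+1-g)=v.
\end{equation}
If $d$ is sufficiently large, then the following hold for general $F\in\mathsf{V}_d$.
\begin{enumerate}
\item[(i)] $X_F$ and $\widetilde X_F$ are smooth. If $g+n\geq2$ then $X_F$ is Fano.
\item[(ii)] $M_g(\widetilde X_F,\beta)$ has virtual dimension $v$.
\item[(iii)] The morphism $B\to M_g(\widetilde X_F,\beta)$ is an open immersion on a neighbourhood of $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:balance}, the difference $a-de/\ell$ is a constant. So $a$ is large when $d$ is.

(i) The forms $y_i^d$ lie in $\mathsf{V}_d$, so $X_F$ is smooth away from $\pp^m$ by Bertini's theorem. Along $\pp^m$ we have $\partial F/\partial y_i=G_i$, and $a>m$ general forms have no common zero on $\pp^m$. Thus $X_F$ is smooth, and so is its blow-up along a linear space. If $g+n\geq2$ then $\ell<e$, so $a>d$ for large $d$ and $X_F$ is Fano.

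(ii) Set $N=m+a$. If $n>0$, the codimension of $\Lambda$ in $X_F$ is $\kappa+a-1$. In all cases \eqref{eq:vdim} gives
\[
\vdim=(N+1-d)e-n(\kappa+a-2)+(N-4)(1-g).
\]
By \eqref{eq:tau} this is the left-hand side of \eqref{eq:balance}.

(iii) We first show that the zero scheme of $s_F$ agrees with $B$ near $b$. Let $\widetilde\fm$ be the maximal ideal of $\cO_{\cH,b}$ and let $\widetilde J$ be the ideal of $B$. The latter is generated by $J$ and the fibre coordinates of $\cH\to T$, so
\[
(\widetilde J/\widetilde\fm\widetilde J)^\vee=W\oplus H^0(L(-z))^{\oplus a}.
\]
The components of $s_F$ lie in $\widetilde J$. By Nakayama's lemma they generate $\widetilde J$ if and only if the induced map
\begin{equation}\label{eq:linear}
W\oplus H^0(L(-z))^{\oplus a}\longrightarrow H^0(L^d(-z))
\end{equation}
is injective. The term $F_2$ in \eqref{eq:F} contributes only to $\widetilde\fm\widetilde J$. So if we view $W$ inside $H^0(\cN)=\Hom(\cI,\cO_C(-z))$ using Lemma~\ref{injective}, the map \eqref{eq:linear} is
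\[
(\lambda,y)\longmapsto\lambda(F_0)+\sum_i y_i\,G_i|_C .
\]
It is induced by a morphism of vector bundles $\cN\oplus L(-z)^{\oplus a}\to L^d(-z)$.

For large $d$, every such morphism arises from some $F$. Indeed $\cN^\vee(-z)$ is the quotient of $\cI\otimes\cO_C$ by its torsion, so Serre vanishing shows that
\[
H^0(\cI(d))\to\Hom(\cN,L^d(-z))\qquad\text{and}\qquad H^0(\cO_{\pp^m}(d-1))\to H^0(L^{d-1})
\]
are surjective. The bound on $d$ needed here does not depend on $a$. By \eqref{eq:w} and \eqref{eq:balance},
\[
\chi(L^d(-z))=w+a\ell+(t-r-v).
\]
Proposition~\ref{maxrank}, with $A=L(-z)$ and $c=t-r-v$, shows that \eqref{eq:linear} is injective for some $F$, and hence for general $F$. So a neighbourhood $U$ of $b$ in $B$ is open in the zero scheme $Z(s_F)$.

Let $M^\circ\subset M_g(\widetilde X_F,\beta)$ be the open substack of maps $\widetilde f$ whose image lies neither in $E$ nor in the preimage of $\{x=0\}$. Sending $\widetilde f$ to the map $p\widetilde f$ together with the divisor $z=\widetilde f^{-1}(E)$ defines a morphism $M^\circ\to Z(s_F)$. It is a monomorphism, because $\widetilde f$ is determined by $p\widetilde f$ on the schematically dense complement of $z$. The composition $B\to M^\circ\to Z(s_F)$ is the given immersion. So over $U$ our monomorphism has a section, and it is therefore an isomorphism there.
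\end{proof}

\subsection{Proof of Theorem~\ref{germs}}
Suppose that (i) holds. The tangent space at $b$ has dimension $t$, so the obstruction space has dimension $t-v$. The dimension of an obstruction space bounds the number of relations, so $r\leq t-v$. The pull-back of $\det T_X$ to the universal curve has fibre degree $c_1(T_X)\cdot\beta$, and this is therefore a multiple of $I$. The congruence now follows from \eqref{eq:vdim}.

Suppose that (ii) holds. After shrinking $B$ there is a line bundle $\cL_0$ on $\cC$ of fibre degree $I$. We choose $\cL$ and $\Sigma$ as follows.
\begin{itemize}
\item If $g\geq2$, take $\Sigma=\emptyset$ and $\cL=\cL_0^{q}$, where $q>3g$ is prime. Then $\gcd(e,\ell)=\gcd(qI,g-1)=\gcd(I,g-1)$.
\item If $g=1$, then $\pi_*\cL_0$ is locally free of rank $I$ and commutes with base change. After shrinking $B$, a section of $\cL_0$ defines a relative divisor $\Sigma$ of degree $n=I$. Take $\cL=\cL_0^4$. Then $e=4I$ and $\ell=3I$, so $\gcd(e,\ell)=I=\gcd(I,g-1)$.
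\end{itemize}
In both cases $e-n\geq3g$ and $g+n\geq2$. Moreover $\gcd(e,\ell)$ divides $e$, $n$, $g-1$ and $v$, so by \eqref{eq:tau} it divides $\tau$. Thus \eqref{eq:balance} has integer solutions with $d$ arbitrarily large, and Proposition~\ref{key} gives (i) together with the stated form of $X$. \qed

\section{Removing curves by blowing up}

\begin{lemma}\label{delete}
Let $X$ be a smooth projective variety and let $Y\subset X$ be closed. Let $f_0$ be a point of $M_g(X,\beta)$, with $\beta\neq0$, whose image is not contained in $Y$. There exist a birational morphism $q\colon X'\to X$ from a smooth projective variety and a class $\beta'$ on $X'$ such that:
\begin{enumerate}
\item[(i)] composition with $q$ is an open immersion $M_g(X',\beta')\to M_g(X,\beta)$, and the two virtual dimensions agree;
\item[(ii)] its image contains $f_0$, and contains no map with image in $Y$.
\end{enumerate}
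\end{lemma}

\begin{proof}
Fix a projective embedding of $X$. The stack $M_g(X,\beta)$ is of finite type, and containing a given curve imposes at least $k+1$ conditions on forms of degree $k$. So a general hypersurface section $H$ of large degree contains the image of no map in $M_g(X,\beta)$. We may also assume that $H$ contains no component of $Y$, and that it avoids the finite set $Y\cap\operatorname{im}f_0$.

The set $Y\cap H$ has codimension at least two in $X$ and is disjoint from $\operatorname{im}f_0$. By Hironaka's theorem there is a projective birational morphism $q\colon X'\to X$ with $X'$ smooth, which is an isomorphism away from $Y\cap H$, and such that $q^{-1}(Y\cap H)$ is the support of an effective divisor $D$. Let $\beta'$ be the class of the lift of $f_0$. Then $q_*\beta'=\beta$ and $D\cdot\beta'=0$. The virtual dimensions agree, since $q$ is an isomorphism near $\operatorname{im}f_0$.

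Let $f'$ be a point of $M_g(X',\beta')$. The image of $qf'$ is not contained in $H$, so the irreducible curve $\operatorname{im}f'$ is not contained in $D$. As $D\cdot\beta'=0$, it is disjoint from $D$. Hence $M_g(X',\beta')$ is a union of connected components of the open substack of $M_g(X,\beta)$ consisting of the maps which avoid $Y\cap H$. Finally, every complete curve in $Y$ meets the ample divisor $H$, and so it meets $Y\cap H$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $\pi\colon\cC\to B$ be as in Theorem~\ref{main}. We may assume that $B$ is smooth. Set $v=\dim B$, so that $t=v$ and $r=0$ at any point $b$. We apply \S\ref{sec:hyp} with $\Sigma$ the given section and $\cL=\cO(e\Sigma)$, where $e>3g$ is prime. Then
\[
n=1,\qquad \ell=e-g,\qquad\gcd(e,\ell)=1.
\]
So \eqref{eq:balance} has solutions with $d$ arbitrarily large. For these,
\begin{equation}\label{eq:dimH}
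\dim\cH=\tau+a\ell=v+de-g.
\end{equation}

\subsection{The residual curves}
Call a point of $\cH$ \emph{residual} if the corresponding map $f\colon C'\to\pp^{m+a}$ is birational onto its image, and this image is not contained in $\Cbar\cup\Lambda$.

\begin{proposition}\label{residual}
If $d$ is sufficiently large and $F\in\mathsf{V}_d$ is general, then the residual points of $Z(s_F)$ form a constructible set of dimension at most $v$.
\end{proposition}

\begin{proof}
For a point $(C',z,L,x,y)$ of $\cH$ with associated map $f$, the condition $s_F=0$ is linear in $F$. Its codimension is the rank of the restriction map
\[
f^*\colon\mathsf{V}_d\longrightarrow H^0(C',L^d(-z)).
\]
Suppose that this rank is at least $c$ on a constructible set $S\subset\cH$. By considering the incidence correspondence in $S\times\mathsf{V}_d$, we see that $S\cap Z(s_F)$ has dimension at most $\dim S-c$ for general $F$. We apply this to two sets.

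\smallskip
\emph{Case 1: the sections $y_i$ span $H^0(L(-z))$.} The bundle $L(-z)$ has degree $e-1\geq2g+1$, so it is very ample. Thus $f$ embeds $C'\setminus z$ in the complement of $\pp^m$. It sends $z$ into $\pp^m$, and it is an immersion at $z$, because some $y_i$ vanishes there to order exactly one. So $f$ is an embedding of degree $e$.

On a smooth irreducible curve of degree $e$, forms of any degree at least $e-1$ cut out the complete linear system \cite{GLP}. So for $d\geq e$ the forms of degree $d-1$ restrict onto $H^0(L^{d-1})$. For line bundles of degrees at least $2g+1$ and at least $2g$, multiplication of global sections is surjective \cite[Theorem~6]{Mu}. In particular
\[
H^0(L(-z))\otimes H^0(L^{d-1})\longrightarrow H^0(L^d(-z))
\]
is surjective. Since $\mathsf{V}_d$ contains every form of degree $d$ in the ideal $(y_1,\dots,y_a)$, the rank of $f^*$ is $de-g$. By \eqref{eq:dimH}, the points of $Z(s_F)$ in this case form a set of dimension at most $v$.

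\smallskip
\emph{Case 2: the point is residual and the $y_i$ do not span $H^0(L(-z))$.} The $\ell\times a$ matrices of rank less than $\ell$ have codimension $a-\ell+1$. So these points form a set of dimension at most
\[
v+de-g-(a-\ell+1).
\]
Let $\Gamma=f(C')$, an integral curve of degree $e$, and let $h_\Gamma$ be its Hilbert function. A general hyperplane section of $\Gamma$ consists of $e$ distinct points, and these impose independent conditions on forms of degree at least $e-1$. Hence $h_\Gamma(i)-h_\Gamma(i-1)\geq e$ for $i\geq e$, and so $h_\Gamma(i)\geq e(i-e)$.

There is an integer $d_0$, independent of $a$, such that $\Cbar\cup\Lambda$ is the common zero locus of $\mathsf{V}_{d_0}$. Choose $Q\in\mathsf{V}_{d_0}$ which does not vanish on $\Gamma$. Multiplication by $Q$ is injective on the homogeneous coordinate ring of $\Gamma$. Therefore
\[
\operatorname{rank}f^*\geq h_\Gamma(d-d_0)\geq e(d-d_0-e).
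\]
So the points of $Z(s_F)$ in this case form a set of dimension at most
\[
v-g+\ell-1+e(d_0+e)-a.
\]
This is negative for large $d$, and then there are no such points.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Choose $d$ and $F$ such that Propositions~\ref{key} and~\ref{residual} both apply. Let $U_0\subset B$ be a dense open subset which is open in $M_g(\widetilde X_F,\beta)$.

By Proposition~\ref{residual}, the residual maps to $X_F$ are parametrised by finitely many irreducible families of dimension at most $v$. Let $Y_1,\dots,Y_s$ be the closures of the loci swept out by these families. Each $Y_i$ is irreducible of dimension at most $v+1$, and is not contained in $\Cbar$. Since $\Cbar$ is irreducible of dimension $v+1$, no $Y_i$ contains $\Cbar$. Hence the closed set
\[
Y=\Lambda\cup\bigl(\Cbar\setminus\pi^{-1}(U_0)\bigr)\cup Y_1\cup\dots\cup Y_s
\]
does not contain $\Cbar$. We can therefore choose $b_0\in U_0$ such that $\pi^{-1}(b_0)\not\subset Y$.

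We claim that every point $\widetilde f$ of $M_g(\widetilde X_F,\beta)$ either lies in $U_0$ or has image in $p^{-1}(Y)$. Set $f=p\widetilde f$. There are three possibilities.
\begin{itemize}
\item The image of $f$ lies in $\Lambda$. Then it lies in $Y$.
\item The image of $f$ lies in $\Cbar$. It has degree at most $e$, so by Construction~\ref{embedding} its projection to $\pp^j$ is a point. If this point is not in $U_0$, then the image lies in $Y$. Otherwise $f$ maps onto a fibre over $U_0$. This fibre is smooth of degree $e$, so $f$ is an isomorphism onto it, and $\widetilde f$ lies in $U_0$.
\item The image of $f$ is not contained in $\Cbar\cup\Lambda$. As $E\cdot\beta=1$, the map $\widetilde f$ is birational onto its image, and so is $f$. Together with the point $z=\widetilde f^{-1}(E)$, the map $f$ defines a residual point of $Z(s_F)$. So its image lies in some $Y_i$.
\end{itemize}
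This proves the claim.

Apply Lemma~\ref{delete} to $\widetilde X_F$, the closed set $p^{-1}(Y)$ and the map $b_0$. We obtain a smooth projective variety $X'$ and a class $\beta'$ such that $M_g(X',\beta')$ is a non-empty open subset $U$ of $U_0$, with universal curve $\pi^{-1}(U)$. The virtual dimension is $v$, and $U$ is smooth of dimension $v$, so every obstruction space vanishes. Finally $X'$ is birational to the smooth Fano variety $X_F$, so it is rationally connected. \qed

\section{Contributions from individual components}

\subsection{Splittings of the virtual class}
Splittings always exist, since every cycle is a sum of cycles supported on irreducible components. They need not be unique, but the following summands are.

\begin{lemma}\label{summand}
Let $Z$ be an irreducible component of $\Mbar_g(X,\beta)$ whose general point is unobstructed. Then $\alpha_Z=[Z]$ in every splitting.
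\end{lemma}

\begin{proof}
The dimension of $Z$ is the virtual dimension, so $\alpha_Z=c[Z]$ for some $c\in\Q$. The unobstructed locus in $Z$ is open in $\Mbar_g(X,\beta)$ and meets no other component. On this locus the virtual class restricts to the fundamental class. Hence $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Choose a smooth irreducible variety $B$ with a dominant, generically finite morphism to $V\cap M_g$. After a further generically finite base change, the family of curves over $B$ has a section. In particular $I=1$.

For (a), apply Theorem~\ref{main}. For (b), apply Theorem~\ref{germs} with $v=\dim B$. In either case a dense open subset of $B$ is an unobstructed open substack of $\Mbar_g(X,\beta)$. Its closure $Z$ is an irreducible component, and $\rho\colon Z\to V$ is surjective and generically finite. By Lemma~\ref{summand}, the class $\rho_*\alpha_Z=\rho_*[Z]$ is a positive multiple of $[V]$.

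For the last assertion we use two published results. The Gromov--Witten classes of a smooth complete intersection in projective space are tautological in cohomology \cite{ABPZ}. For $g\geq12$, the cohomology class of the closure of the bielliptic locus in $\Mbar_g$ is not tautological \cite{vZ}. Apply (b) with $V$ equal to this closure. Then $\rho_*\alpha_Z$ is not tautological, but the sum of all the push-forwards is. So some other summand has non-tautological push-forward too.
\end{proof}

\subsection{An obstruction for complete families}
We end by showing that one cannot take $U=B$ in Theorem~\ref{main}, even for the constant family over $\pp^1$. The argument contracts deformations with a Chern class, as in the construction of semiregularity maps.

\begin{proposition}\label{complete}
Let $C$ be a smooth curve of genus $g\geq2$. Let $B$ be a smooth connected projective variety of positive dimension with $H^1(B,\cO_B)=0$. There is no smooth projective variety $X$ such that $B$ is an unobstructed open substack of some $M_g(X,\beta)$ with universal curve $C\times B$.
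\end{proposition}

\begin{proof}
Suppose otherwise. Let $f\colon C\times B\to X$ be the universal map and let $\pi$ be the projection to $B$. For $b\in B$ set $N_b=f_b^*T_X/T_C$. By assumption $H^1(N_b)=0$, and the composition
\[
T_bB\to H^0(f_b^*T_X)\to H^0(N_b)
\]
is an isomorphism. Since $H^0(T_C)=0$, the long exact sequence gives $T_bB\simeq H^0(f_b^*T_X)$ and $H^1(T_C)\simeq H^1(f_b^*T_X)$. So the two partial derivatives of $f$ define a quasi-isomorphism
\begin{equation}\label{eq:split}
\bigl(R\Gamma(C,T_C)\otimes\cO_B\bigr)\oplus T_B\xrightarrow{\ \sim\ }R\pi_*f^*T_X .
\end{equation}

Let $H$ be an ample line bundle on $X$. As $H^1(B,\cO_B)=0$, we can write $f^*H=L_1\boxtimes L_2$. The class $c_1(H)\in H^1(X,\Omega_X)$ gives a morphism $f^*T_X\to\cO[1]$. Pushing forward and projecting, we obtain
\[
\theta\colon R\pi_*f^*T_X\longrightarrow R\Gamma(C,\cO_C)\otimes\cO_B[1]\longrightarrow H^1(C,\cO_C)\otimes\cO_B.
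\]
On the first summand of \eqref{eq:split}, the morphism $\theta$ is induced by $c_1(L_1)$. It is therefore pulled back from a morphism $H^1(T_C)[-1]\to H^1(\cO_C)$ of complexes of vector spaces, and so it is zero. On the second summand, the first arrow is induced by $c_1(L_2)$ and factors through $H^0(C,\cO_C)\otimes\cO_B[1]$. So $\theta$ vanishes there too, and $\theta=0$.

Let $d_Bf\in H^0(f^*T_X\otimes\pi^*\Omega_B)$ be the derivative of $f$ along $B$, and choose a non-zero $\eta\in H^1(C,\cO_C)$. The map
\[
H^1(C\times B,f^*T_X\otimes\pi^*\Omega_B)\longrightarrow H^1(C,\cO_C)\otimes H^1(B,\Omega_B)
\]
induced by $\theta$ sends $\eta\cup d_Bf$ to $\pm\,\eta\otimes c_1(L_2)$. Hence $c_1(L_2)=0$. As $H$ is ample, $f$ contracts $\{z\}\times B$ for every $z\in C$. So all the maps $f_b$ are equal, which contradicts $\dim B>0$.
\end{proof}

\end{document}
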